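\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\ces{\mathcal{C}}
\def\abel{\mathcal{A}}
\def\cx{[\mathcal{C},X]}
\def\ma{m_{\mathcal{A}}}
\def\eps{\varepsilon}
\def\wto{\rightharpoonup}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Strict convexity and fixed points]
{Strict convexity and the weak fixed point property: Integration operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Uniformly convex Banach spaces have the weak fixed point property for nonexpansive
maps, whereas $L^1[0,1]$ does not. We settle the question of whether strict convexity
is enough. It is not: there are norms on $L^1[0,1]$, arbitrarily close to the usual one,
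which are locally uniformly rotund and G\^{a}teaux smooth and which fail the property.
They are obtained from an Abel mean, which is also the integration operator of a vector measure. There is also a
strictly convex Banach lattice which fails it. On the other hand, strict convexity does
suffice for a large class of spaces $L^1(m)$. In particular, the Ces\`{a}ro function
spaces $Ces_p$, $1<p<\infty$, have the weak fixed point property.
\end{abstract}

\maketitle


\section*{Introduction}


The link between the geometry of a Banach space and the existence of fixed points has
been studied for some sixty years; see \cite{goebel-kirk} and \cite{handbook}. The maps
concerned are the \textit{nonexpansive} maps $T\colon K\to K$, that is, those satisfying
\begin{equation*}
\|Tx-Ty\|\le\|x-y\|,\quad x,y\in K.
\end{equation*}
A Banach space has the \textit{weak fixed point property} (w-FPP) if every nonexpansive
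self-map of a non-empty, weakly compact, convex subset has a fixed point.

The classical results rest on convexity properties of the norm. Uniformly convex spaces
have the w-FPP by the theorem of Browder, G\"{o}hde and Kirk. So do spaces which are
uniformly convex in every direction, because they have normal structure, \cite{day-etal}.
Alspach showed that $L^1=L^1[0,1]$ fails the w-FPP, \cite{alspach}. As the unit sphere of
$L^1$ contains many segments, his example leaves open the following old question.
\begin{center}
\textit{Does every strictly convex Banach space have the w-FPP?}
\end{center}
Normal structure does not decide it, since even a locally uniformly rotund (LUR) space
can lack normal structure, \cite{smith-turett}. Two neighbouring problems were recently
solved affirmatively: all reflexive spaces have the w-FPP, \cite{openai}, and so do all
spaces isomorphic to $c_0$, \cite{c0}. We know of no earlier answer for strictly convex
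spaces, for LUR spaces or for smooth spaces.

In Theorem \ref{main} we give a negative answer for all three classes at once. For each
$0<\eps<1$ there is a LUR and smooth norm $N$ on $L^1$, with
$(1-\eps)\|\cdot\|_1\le N\le\|\cdot\|_1$, such that the order interval $\{f:|f|\le1\}$
admits an $N$-nonexpansive self-map without fixed points.

Our construction can be compared with the method used by Curbera and Ricker in \cite{curbera-ricker} for
the Ces\`{a}ro operator and the abstract Ces\`{a}ro spaces,
\begin{equation*}
\ces(f)(x):=\frac1x\int_0^xf(t)\,dt,\qquad \cx:=\big\{f:\ces(|f|)\in X\big\}.
\end{equation*}
They regard the averaging operator as the integration operator $I_m$ of a vector measure
$m$, and then compare the three quantities
\begin{equation}\label{chain}
\|I_mf\|\le\|f\|_{L^1(m)}\le\|f\|_{L^1(|m|)}.
\end{equation}
We work with a different average, namely, an Abel mean $\abel$ of the powers of an
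isometry of $L^1$. For its vector measure the second inequality in \eqref{chain} is an
equality, while the first is strict for every $f\not=0$. Composing $\abel$ with a map of
Alspach type gives a fixed point free map which is nonexpansive for \textit{every} norm
lying between the two ends of \eqref{chain}. The gap between these ends is not uniform,
but it is wide enough to contain a LUR and smooth norm.

For positive vector measures with relatively compact range, such as those of
\cite{curbera-ricker}, the method of that paper leads to the opposite conclusion. Theorem \ref{positive}
states that if $L^1(m)$ is uniformly monotone, or is order isomorphic to an AL-space, then
its strict convexity does imply the w-FPP. This applies to $Ces_p=[\ces,L^p]$ for
$1<p<\infty$. Astashkin and Maligranda proved that these spaces fail the fixed point
property for closed, bounded, convex sets, \cite{astashkin-maligranda}. It is also known
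that $Ces_1[0,1]$ and $Ces_\infty$ fail the w-FPP, \cite[Proposition 7.5]{kiwerski-etal}.
Corollary \ref{cesaro} settles the remaining values of $p$.

Here is the plan of the paper.

Section 1 collects the facts we need on renormings, minimal invariant sets, Banach
lattices and vector measures.

In Section 2 we study the operator $\abel$ and construct the fixed point free map. It is
built from a variant of Alspach's isometry. Fixed point free nonexpansive maps on a whole
order interval of $L^1$ occur in \cite{dowling-etal}, and geometric averages of the
iterates of Alspach's map were used in \cite{burns-etal} to obtain a contractive map. Both
papers concern the usual norm. Our average is a \textit{linear} operator, so that the loss
in distance is measured by a seminorm. This is what permits a change of norm.

Section 3 shows that a LUR and smooth norm can be inserted between any two equivalent
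norms on a separable space, provided that one is pointwise strictly smaller than the
other; see Proposition \ref{insertion}. The category argument which combines the two
properties is adapted from Fabian, Zaj\'{\i}\v{c}ek and Zizler, \cite{fabian-etal}.

Section 4 contains the counterexamples. Besides $L^1$, they cover every separable space
containing a copy of $L^1$ (Corollary \ref{superspace}) and include a strictly convex
Banach lattice (Proposition \ref{lattice}).

The last section deals with $L^1(m)$ and $\cx$. The use made there of approximate fixed
points which are metric midpoints goes back to Maurey, \cite{maurey}, and Lin, \cite{lin}.


\section{Preliminaries}


All spaces are real, and $\lambda$ is Lebesgue measure on $[0,1]$. For a seminorm $s$ on a
vector space we set
\begin{equation*}
\Delta_s(x,y):=2s(x)^2+2s(y)^2-s(x+y)^2\ge\big(s(x)-s(y)\big)^2\ge0 .
\end{equation*}
Thus $\Delta_s(x,x_n)\to0$ precisely when $s(x_n)\to s(x)$ and $s(x+x_n)\to2s(x)$. Note that
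$\Delta_s$ depends linearly on $s^2$, and that $\Delta_s(x,y)=s(x-y)^2$ when $s$ comes from
an inner product. A norm $s$ is \textit{strictly convex} if $\Delta_s(x,y)=0$ implies
$x=y$. It is \textit{LUR} if $\Delta_s(x,x_n)\to0$ implies $s(x-x_n)\to0$. It is
(G\^{a}teaux) \textit{smooth} if each non-zero vector has only one norming functional.
By Kadec's theorem every separable Banach space has an equivalent LUR norm. An equivalent
norm on a dual space is a dual norm if and only if it is weak-$*$ lower semicontinuous.
For these facts see \cite[Ch.~I and II]{deville-etal}.

An \textit{approximate fixed point sequence} for a map $T$ is a sequence $(x_n)$ with
$\|x_n-Tx_n\|\to0$. The next statement is standard, \cite{goebel-kirk}; its last assertion
is the Goebel-Karlovitz lemma.

\begin{pro}\label{GK}
If a Banach space fails the w-FPP, then it contains a separable, weakly compact, convex
set $K$ with $\diam K=1$ which is minimal invariant for a nonexpansive map $T\colon K\to K$.
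Approximate fixed point sequences exist in $K$, and each such sequence $(x_n)$ satisfies
$\|x_n-u\|\to1$ for every $u\in K$.
\end{pro}

A Banach lattice $E$ has \textit{absolutely continuous} (a.c.) norm if $f_\alpha\downarrow0$
implies $\|f_\alpha\|\to0$. A set $D\subseteq E$ is \textit{almost order bounded} if for
each $\eps>0$ there is $e\in E^+$ with $D\subseteq[-e,e]+\eps B_E$, where $B_E$ is the unit
ball. If the norm is a.c., then order intervals are weakly compact, and so almost order
bounded sets are relatively weakly compact. In an AL-space the converse holds, by the
Dunford-Pettis theorem; see \cite{meyer-nieberg}.

We call $E$ \textit{uniformly monotone} if for each $\eps>0$ there is $\delta>0$ such that
\begin{equation}\label{um}
f,g\ge0,\quad\|f\|=1,\quad\|f+g\|\le1+\delta\quad\Longrightarrow\quad\|g\|\le\eps .
\end{equation}
Every norm bounded increasing sequence in $E^+$ is then convergent, and the norm is a.c.
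Uniformly convex Banach lattices are uniformly monotone.

Let $m\colon\Sigma\to X$ be a non-zero, $\sigma$-additive vector measure with variation
$|m|$. The space $L^1(m)$ of $m$-integrable functions is a Banach function space with a.c.\
norm in which the simple functions are dense. The \textit{integration operator}
$I_mf:=\int f\,dm$ satisfies \eqref{chain}. There is a probability measure $\mu$, having the
same null sets as $m$, with continuous inclusions
$L^\infty(\mu)\subseteq L^1(m)\subseteq L^1(\mu)$. If $X$ is a Banach lattice and $m$ is
\textit{positive}, that is, $m(\Sigma)\subseteq X^+$, then
\begin{equation}\label{posnorm}
\|f\|_{L^1(m)}=\big\|I_m(|f|)\big\|_X,\quad f\in L^1(m).
\end{equation}
All of this can be found in \cite[Ch.~3]{okada-etal}.


\section{The vector measure induced by $\abel$}


Let $\sigma(t):=2t \pmod 1$ and $r:=\chi_{[0,1/2)}-\chi_{[1/2,1)}$. Define
$Sf:=r\cdot(f\circ\sigma)$, that is,
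\begin{equation*}
Sf(t)=\begin{cases} f(2t), & 0\le t<1/2,\\ -f(2t-1), & 1/2\le t<1.\end{cases}
\end{equation*}
Then $S$ is a linear isometry of $L^p$ into itself for $1\le p\le\infty$, and $Sf$ always
has a symmetric distribution. Consider the Abel mean
\begin{equation*}
\abel:=\sum_{k=0}^\infty2^{-k-1}S^k=(2I-S)^{-1}
\end{equation*}
and the $L^1$-valued set function $\ma(B):=\abel(\chi_B)$, for $B\subseteq[0,1]$ measurable.

\begin{thm}\label{measure}
The following assertions hold.
\begin{itemize}
\item[(a)] $S^kf\to0$ weakly in $L^1$, for every $f\in L^1$.
\item[(b)] The set function $\ma$ is $\sigma$-additive, $L^1(\ma)=L^1(|\ma|)=L^1$ with equal
norms, and $I_{\ma}=\abel$.
\item[(c)] $\|\abel f\|_1<\|f\|_1$ for every non-zero $f\in L^1$.
\end{itemize}
\end{thm}

\begin{proof}
(a) On each dyadic interval of length $2^{-k}$ the function $S^{k+1}f$ is, up to a sign, a
rescaled copy of $Sf$. Hence, its integral over that interval vanishes. Let $\mathbb{E}_k$
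be the conditional expectation with respect to these intervals. For $f,\phi\in L^\infty$ we
obtain
\begin{equation*}
\Big|\int\phi\,S^{k+1}f\,d\lambda\Big|
=\Big|\int(\phi-\mathbb{E}_k\phi)\,S^{k+1}f\,d\lambda\Big|
\le\|\phi-\mathbb{E}_k\phi\|_1\|f\|_\infty\to0 .
\end{equation*}
The general case follows because $L^\infty$ is dense in $L^1$ and $S$ is an isometry.

(b) Since $\|\ma(B)\|_1\le\lambda(B)$, the set function $\ma$ is $\sigma$-additive and
$|\ma|\le\lambda$. So, each $f\in L^1$ is $\ma$-integrable, $I_{\ma}f=\abel f$, and
$\|f\|_{L^1(\ma)}\le\|f\|_{L^1(|\ma|)}\le\|f\|_1$.

For the reverse inequality, note that $w_k:=S^k1$ is the product of the first $k$
Rademacher functions. Thus, $w_1,w_2,\dots$ are independent symmetric signs. For odd $n$ set
$h_n:=\sgn(w_1+\dots+w_n)$. The function $Sh_n=\sgn(w_2+\dots+w_{n+1})$ can differ from $h_n$
only where $w_2+\dots+w_n=0$. Hence, $\|Sh_n-h_n\|_1\to0$, and so $h_nS^kh_n\to1$ in measure
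for each fixed $k$. By \eqref{chain} and dominated convergence,
\begin{align*}
\|f\|_{L^1(\ma)}&\ge\big\|\abel(|f|h_n)\big\|_1\ge\int h_n\,\abel(|f|h_n)\,d\lambda\\
&=\sum_{k=0}^\infty2^{-k-1}\int(|f|\circ\sigma^k)\,h_nS^kh_n\,d\lambda\longrightarrow\|f\|_1 .
\end{align*}
So, the three norms agree on $L^1$. The three spaces coincide as the simple functions are
dense in each of them.

(c) Suppose that $\|\abel f\|_1=\|f\|_1$ and let $\phi:=\sgn(\abel f)$. Then
\begin{equation*}
\|f\|_1=\sum_{k=0}^\infty2^{-k-1}\int\phi\,S^kf\,d\lambda .
\end{equation*}
Each integral is at most $\|f\|_1$, and hence each equals $\|f\|_1$. By (a) the integrals
tend to zero. So, $f=0$.
\end{proof}

The order interval $Q:=\{f\in L^1:|f|\le1\}$ is convex and weakly compact. Define
\begin{equation*}
Vf:=Sf+1-|Sf|=1-2(Sf)^-,\qquad Rf:=V(\abel f),\qquad f\in Q.
\end{equation*}

\begin{pro}\label{map}
The map $R$ sends $Q$ into $Q$ and has the following properties.
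\begin{itemize}
\item[(a)] $\|Rf-Rg\|_1=\|\abel(f-g)\|_1$ for all $f,g\in Q$.
\item[(b)] $R$ has no fixed point.
\end{itemize}
Consequently, $R$ is nonexpansive for every norm $N$ on $L^1$ which satisfies
\begin{equation}\label{between}
\|\abel f\|_1\le N(f)\le\|f\|_1,\quad f\in L^1 .
\end{equation}
\end{pro}

\begin{proof}
It is clear from the definitions that both $\abel$ and $V$ send $Q$ into $Q$.

(a) We have $Vf(t)=1-2f^-(2t)$ on $[0,1/2)$ and $Vf(t)=1-2f^+(2t-1)$ on $[1/2,1)$. Therefore,
\begin{equation*}
\|Vf-Vg\|_1=\|f^--g^-\|_1+\|f^+-g^+\|_1=\|f-g\|_1,\quad f,g\in Q.
\end{equation*}
Apply this to $\abel f$ and $\abel g$.

(b) Suppose that $Rf=f$ and set $u:=\abel f$. Then $2u-Su=f=Vu$, that is,
\begin{equation}\label{fixed}
u=Su+\tfrac12\big(1-|Su|\big).
\end{equation}
As $Su$ has a symmetric distribution, the two terms on the right are orthogonal in $L^2$.
Hence,
\begin{equation*}
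\|u\|_2^2=\|Su\|_2^2+\tfrac14\big\|1-|Su|\big\|_2^2 .
\end{equation*}
But $\|Su\|_2=\|u\|_2$, and so $|Su|=1$ a.e. Now \eqref{fixed} gives $u=Su$. Thus, $|u|=1$
a.e.\ and $S^ku=u$ for all $k$, contrary to Theorem \ref{measure}(a).

Finally, \eqref{between} and (a) yield $N(Rf-Rg)\le\|\abel(f-g)\|_1\le N(f-g)$.
\end{proof}

\begin{rem}
The proof of Theorem \ref{measure}(b) shows that $\|\cdot\|_1$ is the only \textit{lattice}
norm satisfying \eqref{between}. In particular, $\|\abel\|=1$. So, it is not enough to
approximate $\|\cdot\|_1$ uniformly by LUR norms; both inequalities in \eqref{between} have
to be preserved exactly.
\end{rem}


\section{Intermediate norms}


The following construction will be applied to a Banach space, to its dual, and to a Banach
lattice.

\begin{lem}\label{sum}
Let $a,b,h$ be seminorms on a vector space with $a\le b$ and $h\le b$. Define the seminorm
$s$ by
\begin{equation*}
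s^2:=\sum_{k=1}^\infty2^{-k}\max\Big\{a^2,\ \Big(1-\frac1k\Big)b^2+\frac1k\,h^2\Big\}.
\end{equation*}
Then $a\le s\le b$. Moreover, if $a(x)<b(x)$, then
\begin{itemize}
\item[(a)] $a(x)<s(x)$, and
\item[(b)] $\Delta_s(x,x_n)\to0$ implies that $\Delta_h(x,x_n)\to0$.
\end{itemize}
\end{lem}

\begin{proof}
Set $q_k:=\big((1-1/k)b^2+h^2/k\big)^{1/2}$ and $s_k:=\max\{a,q_k\}$. These are seminorms and
$a\le s_k\le b$. Hence, $s$ is a seminorm with $a\le s\le b$. Let $a(x)<b(x)$. Since
$q_k(x)\to b(x)$, we can fix $k$ such that $t:=q_k(x)>a(x)$. This gives (a).

Suppose that $\Delta_s(x,x_n)\to0$. Since $0\le\Delta_{s_k}\le2^k\Delta_s$, we have
$s_k(x_n)\to t$ and $s_k(x+x_n)\to2t$. On the other hand,
\begin{equation*}
\limsup_na(x+x_n)\le a(x)+\lim_ns_k(x_n)<2t .
\end{equation*}
So, $s_k(x+x_n)=q_k(x+x_n)$ for all large $n$. Also, $s_k(x)=q_k(x)$ and
$q_k(x_n)\le s_k(x_n)$. For large $n$ it follows that
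\begin{equation*}
0\le\tfrac1k\Delta_h(x,x_n)\le\Delta_{q_k}(x,x_n)\le\Delta_{s_k}(x,x_n)\to0 ,
\end{equation*}
which is (b).
\end{proof}

\begin{pro}\label{insertion}
Let $(Y,\|\cdot\|)$ be a separable Banach space and $p$ be an equivalent norm with
$p(y)<\|y\|$ for all $y\not=0$. Then there exists a LUR and smooth norm $N$ on $Y$ such that
\begin{equation*}
p(y)<N(y)\le\|y\|,\quad y\not=0 .
\end{equation*}
\end{pro}

\begin{proof}
Let $\mathcal{N}$ be the set of all norms $N$ on $Y$ with $p\le N\le\|\cdot\|$. It is complete
for the metric
\begin{equation*}
d(N,M):=\sup_{\|y\|\le1}\big|N(y)^2-M(y)^2\big| .
\end{equation*}
We denote dual norms by an asterisk. Let $\mathcal{N}^*$ be the set of all weak-$*$ lower
semicontinuous norms on $Y^*$ lying between $\|\cdot\|^*$ and $p^*$, with the analogous metric.
In either space, convergence means that the quotient of the two norms tends to $1$ uniformly
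off the origin. Hence, $N\mapsto N^*$ is a homeomorphism of $\mathcal{N}$ onto $\mathcal{N}^*$.
We will obtain $N$ from the intersection of two residual sets.

Choose an equivalent LUR norm $h\le\|\cdot\|$ on $Y$. Lemma \ref{sum}, with $a=p$ and
$b=\|\cdot\|$, provides a LUR norm $L\in\mathcal{N}$ such that $L(y)>p(y)$ for $y\not=0$. For
$M\in\mathcal{N}$ and $j\ge1$ define $M_j\in\mathcal{N}$ by $M_j^2:=(1-1/j)M^2+L^2/j$, and set
\begin{equation*}
U_j:=\big\{N\in\mathcal{N}:d(N,M_j)<j^{-2}\text{ for some }M\in\mathcal{N}\big\}.
\end{equation*}
Each $U_j$ is open. Since $d(M,M_j)\le1/j$, the set $\bigcup_{j\ge k}U_j$ is dense for every
$k$. So, the set $\mathcal{G}$ of all norms belonging to infinitely many $U_j$ is residual.
For $N\in U_j$ and $x,y\in Y$, the inequalities $\Delta_L\le j\Delta_{M_j}$ and $M\ge p$ give
\begin{gather}
\Delta_L(x,y)\le j\,\Delta_N(x,y)+\frac4j\big(\|x\|^2+\|y\|^2\big),\label{transfer}\\
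j\big(N(y)^2-p(y)^2\big)\ge L(y)^2-p(y)^2-\frac1j\|y\|^2.\label{gap}
\end{gather}
Let $N\in\mathcal{G}$. Taking $j$ large in \eqref{gap} shows that $N(y)>p(y)$ for $y\not=0$.
If $\Delta_N(x,x_n)\to0$, then $(x_n)$ is bounded. Letting first $n\to\infty$ and then
$j\to\infty$ in \eqref{transfer}, we get $\Delta_L(x,x_n)\to0$ and hence $x_n\to x$. So, $N$
is LUR.

We now pass to the dual. Let $(y_i)_{i\ge1}$ be dense in the unit ball of $Y$ and set
$h_*(\phi):=\big(\sum_i2^{-i}\phi(y_i)^2\big)^{1/2}$ for $\phi\in Y^*$. This is a weak-$*$ lower
semicontinuous inner product norm with $h_*\le\|\cdot\|^*\le p^*$. Apply Lemma \ref{sum} with
$a=\|\cdot\|^*$, $b=p^*$ and $h=h_*$. Maxima and sums of non-negative functions preserve lower
semicontinuity, so the resulting norm $\Lambda$ belongs to $\mathcal{N}^*$. It satisfies
\begin{equation}\label{dual}
\|\phi\|^*<p^*(\phi),\quad\Delta_\Lambda(\phi,\psi)=0\quad\Longrightarrow\quad\phi=\psi .
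\end{equation}
Repeat the construction of $\mathcal{G}$ in $\mathcal{N}^*$, with $\Lambda$ in place of $L$.
By the analogue of \eqref{transfer}, we obtain a residual set $\mathcal{G}'\subseteq\mathcal{N}$
such that, for $N\in\mathcal{G}'$, the equality $\Delta_{N^*}(\phi,\psi)=0$ implies
$\Delta_\Lambda(\phi,\psi)=0$.

By Baire's theorem there exists $N\in\mathcal{G}\cap\mathcal{G}'$. It remains to see that $N$
is smooth. Let $N(x)=1$ and suppose that $N^*(\phi)=N^*(\psi)=\phi(x)=\psi(x)=1$. Then
$\Delta_{N^*}(\phi,\psi)=0$ and so $\Delta_\Lambda(\phi,\psi)=0$. Since $p(x)<1$, we also have
\begin{equation*}
\|\phi\|^*\le N^*(\phi)=1<\frac{\phi(x)}{p(x)}\le p^*(\phi).
\end{equation*}
According to \eqref{dual}, $\phi=\psi$.
\end{proof}


\section{Strictly convex spaces without the w-FPP}


We can now answer the question stated in the Introduction.

\begin{thm}\label{main}
For every $0<\eps<1$ there is a norm $N$ on $L^1$ with the following properties.
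\begin{itemize}
\item[(a)] $(1-\eps)\|f\|_1\le N(f)\le\|f\|_1$ for all $f\in L^1$.
\item[(b)] $N$ is LUR and smooth. In particular, it is strictly convex.
\item[(c)] $(L^1,N)$ fails the w-FPP. Indeed, the fixed point free map $R\colon Q\to Q$ satisfies
$N(Rf-Rg)<N(f-g)$ whenever $f\not=g$.
\end{itemize}
\end{thm}

\begin{proof}
Set $p(f):=\max\{\|\abel f\|_1,(1-\eps)\|f\|_1\}$. This is an equivalent norm on $L^1$ and, by
Theorem \ref{measure}(c), we have $p(f)<\|f\|_1$ for $f\not=0$. The norm $N$ given by
Proposition \ref{insertion} satisfies (a) and (b). The set $Q$ is still weakly compact, and
Proposition \ref{map} gives, for distinct $f,g\in Q$, that
\begin{equation*}
N(Rf-Rg)\le\|Rf-Rg\|_1=\|\abel(f-g)\|_1\le p(f-g)<N(f-g).\qedhere
\end{equation*}
\end{proof}

\begin{rem}
(a) The weak and norm topologies agree on the unit sphere of a LUR norm. So, the Kadec-Klee
property does not imply the w-FPP either.

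(b) No counterexample can be uniformly convex in every direction, \cite{day-etal}, or
reflexive, \cite{openai}.
\end{rem}

The example can be placed inside any separable space which contains $L^1$.

\begin{cor}\label{superspace}
Let $Z$ be a separable Banach space, $c\ge1$, and $J\colon L^1\to Z$ be a linear map with
$\|Jf\|\le\|f\|_1\le c\|Jf\|$ for $f\in L^1$. For every $0<\eps<1$ there is a LUR and smooth
norm $N$ on $Z$, satisfying
\begin{equation*}
(1-\eps)\|z\|\le N(z)\le(c+\eps)\|z\|,\quad z\in Z,
\end{equation*}
such that $(Z,N)$ fails the w-FPP.
\end{cor}

\begin{proof}
For $z\in Z$ define
\begin{align*}
a(z)&:=\inf_{f\in L^1}\big(\|\abel f\|_1+c\|z-Jf\|\big),\\
b(z)&:=\inf_{f\in L^1}\big(\|f\|_1+c\|z-Jf\|\big)+\eps\dist\big(z,J(L^1)\big).
\end{align*}
Then $a$ is a seminorm and $b$ is a norm with $\|z\|\le b(z)\le(c+\eps)\|z\|$. From
$c\|Jg-Jf\|\ge\|g-f\|_1\ge\|\abel(g-f)\|_1$ we get $a(Jg)=\|\abel g\|_1$ and $b(Jg)=\|g\|_1$
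for $g\in L^1$. It follows that $a(z)<b(z)$ for all $z\not=0$. Indeed, on $J(L^1)$ this is
Theorem \ref{measure}(c), and off this closed subspace the distance term is positive.

Apply Proposition \ref{insertion} to $(Z,b)$ and $p:=\max\{a,(1-\eps)b\}$. For the resulting
norm $N$, the norm $g\mapsto N(Jg)$ satisfies \eqref{between}. So, $JRJ^{-1}$ is a fixed point
free, $N$-nonexpansive self-map of the weakly compact convex set $J(Q)$.
\end{proof}

Adding a lattice structure to strict convexity does not restore the w-FPP.

\begin{pro}\label{lattice}
There exists a separable, strictly convex Banach lattice which fails the w-FPP.
\end{pro}

\begin{proof}
We use the free Banach lattice $Y$ generated by $L^1$, in the form given in \cite{aviles-etal}.
For a positively homogeneous function $\Phi\colon L^\infty\to\mathbb{R}$ set
\begin{equation*}
b(\Phi):=\sup\Big\{\sum_{i=1}^n|\Phi(\phi_i)|:n\ge1,\ \sum_{i=1}^n|\phi_i|\le1\text{ a.e.}\Big\}.
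\end{equation*}
The functions with $b(\Phi)<\infty$ form a Banach lattice for the pointwise order, and $Y$ is
the closed sublattice generated by the functions $\delta_f(\phi):=\int f\phi\,d\lambda$,
$f\in L^1$. It is separable and $b(\delta_f)=\|f\|_1$. As $b$ dominates the supremum norm on
$B_{L^\infty}$, each $\Phi\in Y$ is weak-$*$ continuous on that ball.

The set $D:=\abel^*(B_{L^\infty})$ is a weak-$*$ compact subset of $B_{L^\infty}$. So,
$a(\Phi):=\max_{\phi\in D}|\Phi(\phi)|$ is a lattice seminorm on $Y$ with $a\le b$ and
$a(\delta_f)=\|\abel f\|_1$. Every $\phi\in D$ satisfies $|\phi|<1$ a.e. Indeed, the function
$f:=\phi\chi_{\{|\phi|=1\}}$ satisfies $\|f\|_1=\int f\phi\,d\lambda\le\|\abel f\|_1$, and so
$f=0$ by Theorem \ref{measure}(c).

We claim that $a(\Phi)<b(\Phi)$ for $\Phi\not=0$. We may suppose that
$a(\Phi)=|\Phi(\phi)|>0$ with $\phi\in D$. The functions $\phi_t:=\phi\chi_{\{|\phi|\le1-t\}}$
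converge weak-$*$ to $\phi$ as $t\downarrow0$. Hence, $\Phi(\phi_t)\not=0$ for some $t\in(0,1)$.
Since $|\phi|+|t\phi_t|\le1$, we get $b(\Phi)\ge|\Phi(\phi)|+t|\Phi(\phi_t)|>a(\Phi)$.

Let $(\psi_i)_{i\ge1}$ be weak-$*$ dense in $B_{L^\infty}$ and set
$h(\Phi):=\big(\sum_i2^{-i}\Phi(\psi_i)^2\big)^{1/2}$. This is a lattice norm on $Y$ which comes
from an inner product, and $h\le b$. The seminorm $s$ of Lemma \ref{sum} is then a lattice
norm with $b^2/8\le s^2\le b^2$. It is strictly convex by the claim and Lemma \ref{sum}(b).
Finally, $f\mapsto s(\delta_f)$ satisfies \eqref{between}. By Proposition \ref{map}, the
Banach lattice $(Y,s)$ fails the w-FPP.
\end{proof}


\section{The w-FPP for $L^1(m)$ and $\cx$}


In this section $m$ is a positive vector measure with relatively compact range. We write
$E:=L^1(m)$ and denote its norm by $\|\cdot\|$. With $\mu$ as in Section 1, the notation
$f_n\wto f$ means weak convergence in $L^1(\mu)$. Compactness of the range enters through the
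following standard observation.

\begin{lem}\label{compact}
Let $(f_n)$ be an almost order bounded sequence in $E$ with $f_n\wto f$. Then $f\in E$ and
$I_mf_n\to I_mf$ in norm. If, in addition, all $f_n\ge0$, then $\|f_n\|\to\|f\|$.
\end{lem}

\begin{proof}
The sequence is relatively weakly compact in $E$, and $E\subseteq L^1(\mu)$ continuously.
Hence, $f\in E$ and $f_n\to f$ weakly in $E$, so that $I_mf_n\to I_mf$ weakly. The set
$I_m(B_{L^\infty(\mu)})$ lies in the closed convex hull of $m(\Sigma)-m(\Sigma)$, which is
compact. As the norm of $E$ is a.c., for each $\eps>0$ there is $M>0$ with
$\{f_n\}\subseteq MB_{L^\infty(\mu)}+\eps B_E$. So, $(I_mf_n)$ is totally bounded and hence
converges in norm. The last assertion follows from \eqref{posnorm}.
\end{proof}

\begin{thm}\label{positive}
Let $m$ be a positive vector measure with relatively compact range. Suppose that $L^1(m)$ is
either uniformly monotone or order isomorphic to an AL-space. If $L^1(m)$ is strictly convex,
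then it has the w-FPP.
\end{thm}

\begin{proof}
Suppose not, and let $K$ and $T$ be as in Proposition \ref{GK}. After a translation we may
assume that $0\in K$ and that some approximate fixed point sequence $(z_n)$ is weakly null.
The set $K$ is weakly compact in $L^1(\mu)$, and hence uniformly integrable. As $K$ is
separable, a diagonal argument allows us to assume that
\begin{equation*}
|z_n-u|\wto H(u),\quad u\in K,
\end{equation*}
for some map $H\colon K\to L^1(\mu)$. Passing to further subsequences does not alter $H$. The
map $H$ is convex for the $\mu$-a.e.\ order and, as $z_n\wto0$, it satisfies
\begin{equation}\label{H}
|u|\le H(u),\qquad|H(u)-H(u')|\le|u-u'|,\qquad u,u'\in K.
\end{equation}
Set $e:=H(0)$.

\medskip

\textit{Step 1. Some subsequence of $(z_n)$ is almost order bounded.}

This is automatic if $E$ is order isomorphic to an AL-space. So, let $E$ be uniformly
monotone. By Mazur's theorem, $e$ is the a.e.\ limit of convex combinations $f_j$ of the
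functions $|z_n|$. The sequence $(\inf_{i\ge j}f_i)_j$ increases to $e$ and lies in $B_E$.
Hence, $e\in E$.

Set $g_k:=H(z_k)-e$. By \eqref{H} we have $|g_k|\le|z_k|$ and $g_k\ge-e$. For fixed $k$ the
functions $|z_n-z_k|-|z_n|$ are dominated by $|z_k|$ and converge weakly to $g_k$ in
$L^1(\mu)$. From Lemma \ref{compact} and \eqref{posnorm} we get
\begin{equation}\label{one}
\lim_n\big\|I_m(|z_n|+g_k)\big\|_X=\lim_n\|z_n-z_k\|=1,\quad k\ge1 .
\end{equation}
Pass to a subsequence such that $g_k\wto g$ and $g_k\wedge M\wto G_M$ for every
$M\in\mathbb{N}$. Then $G_M\ge-e$ and, by uniform integrability, $G_M\uparrow g$ a.e. For any
convex coefficients $(t_k)$, the convexity of $H$ and \eqref{H} give
\begin{equation*}
\sum_kt_kg_k\ge H\Big(\sum_kt_kz_k\Big)-H(0)\ge-\Big|\sum_kt_kz_k\Big| .
\end{equation*}
Mazur's theorem, applied to the pairs $(z_k,g_k)$, now shows that $g\ge0$. Consequently,
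$e\ge G_M^-\downarrow0$ and so $\|G_M^-\|\to0$.

Given $\eps>0$, let $\delta$ be as in \eqref{um} and fix $M$ with $\|G_M^-\|<\delta/4$. Since
$-e\le g_k\wedge M\le M$, Lemma \ref{compact} gives $\|I_m(g_k\wedge M-G_M)\|_X<\delta/4$ for
all large $k$. The left side of the identity
\begin{equation*}
|z_n|+(g_k-M)^++G_M^+=(|z_n|+g_k)-(g_k\wedge M-G_M)+G_M^-
\end{equation*}
is a sum of non-negative functions. Applying $I_m$ and using \eqref{posnorm} and \eqref{one},
we obtain for those $k$ that
\begin{equation*}
\limsup_n\big\||z_n|+(g_k-M)^+\big\|\le1+\delta/2 .
\end{equation*}
Since $\|z_n\|\to1$, it follows from \eqref{um} that $\|(g_k-M)^+\|\le\eps$. But,
\begin{equation*}
|z_k|\le H(z_k)=e+g_k\le e+M+(g_k-M)^+ .
\end{equation*}
The finitely many remaining terms are order bounded, so the subsequence is almost order
bounded. We denote it again by $(z_n)$.

\medskip

\textit{Step 2. The map $H$ is constant.}

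By Step 1 and Lemma \ref{compact}, for each $u\in K$ we have $H(u)\in E$ and
$\|H(u)\|=\lim_n\|z_n-u\|=1$. Since $0\le H(u/2)\le\frac12(e+H(u))$, the midpoint of the unit
vectors $e$ and $H(u)$ has norm one. By strict convexity and \eqref{H},
\begin{equation}\label{constant}
|u|\le H(u)=e,\quad u\in K .
\end{equation}
In particular, $0\le e-|z_n|\wto0$, and so $|z_n|\to e$ in $L^1(\mu)$. Write
$z_n=\rho_n|z_n|$ with $\rho_n$ measurable and $\{-1,1\}$-valued. Then $z_n-\rho_ne\to0$ in
$L^1(\mu)$, and hence $\rho_ne\wto0$. Each $u\in K$ is the product of $e$ and a bounded
function. So, also $\rho_nu\wto0$ for $u\in K$.

\medskip

\textit{Step 3. Approximate fixed points of small norm.}

Proposition \ref{GK} provides $\eta\in(0,1)$ such that $\|y\|\ge9/10$ whenever $y\in K$ and
$\|y-Ty\|\le\eta$. By the contraction principle there exist $y_n\in K$ with
\begin{equation*}
y_n=\eta\,\frac{z_n}{2}+(1-\eta)Ty_n .
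\end{equation*}
Since $\diam K=1$, we have $\|y_n-Ty_n\|\le\eta$, and so
\begin{equation}\label{large}
\|y_n\|\ge9/10,\quad n\ge1 .
\end{equation}
The nonexpansiveness of $T$ also gives
\begin{equation*}
\|y_n-y_k\|\le\tfrac12\|z_n-z_k\|\le\tfrac12,\qquad
\|y_n-z_n\|\le\tfrac12+\tfrac1\eta\|z_n-Tz_n\| .
\end{equation*}
Pass to a subsequence for which $y_n\to v\in K$ weakly in $E$ and
\begin{equation*}
|y_n-z_n|\wto\alpha,\qquad|y_n-v|\wto\beta,\qquad|y_n|\wto\gamma .
\end{equation*}
These three sequences are order bounded, by \eqref{constant}. Weak lower semicontinuity of
the norm yields $\|y_n-v\|\le1/2$. So, $\|\alpha\|\le1/2$ and $\|\beta\|\le1/2$ by
Lemma \ref{compact}. Moreover, $\alpha+\beta\ge H(v)=e$ and $\|e\|=1$. Strict convexity forces
$\alpha=\beta$. Then $e\le2\alpha$ and $\|2\alpha\|\le1$, so the segment from $e$ to $2\alpha$
lies in the unit sphere. Using strict convexity again, we conclude that $\alpha=\beta=e/2$.

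Since $|y_n|\le e$, we have $|y_n-\rho_ne|=e-\rho_ny_n$. By Step 2 the left side converges
weakly to $\alpha$. Hence, $\rho_ny_n\wto e/2$. It follows that
\begin{equation*}
0\le(1+\rho_n)(e-y_n)\wto\frac e2-v,\qquad0\le(1-\rho_n)(e+y_n)\wto\frac e2+v ,
\end{equation*}
and so $|v|\le e/2$. It also follows, as $\beta=e/2$, that
\begin{equation*}
d_n:=\big(\rho_n(y_n-v)\big)^-=\tfrac12\big(|y_n-v|-\rho_ny_n+\rho_nv\big)\wto0 .
\end{equation*}
Now $-e/2-d_n\le\rho_nv-d_n\le\rho_ny_n\le e$. Using the upper bound where $\rho_ny_n\ge0$ and
the lower bound elsewhere, we obtain
\begin{equation*}
|y_n|=|\rho_ny_n|\le\tfrac23\,e+\tfrac13\,\rho_ny_n+\tfrac43\,d_n .
\end{equation*}
Taking weak limits gives $\gamma\le\frac56e$. By Lemma \ref{compact},
$\lim_n\|y_n\|=\|\gamma\|\le5/6$. This contradicts \eqref{large}.
\end{proof}

\begin{rem}
(a) Strict convexity cannot be omitted. The scalar measure $m=\lambda$ satisfies all the other
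hypotheses, and $L^1$ fails the w-FPP.

(b) We do not know whether every strictly convex Banach lattice with a.c.\ norm has the w-FPP.
\end{rem}

We finish with the Ces\`{a}ro spaces. Let $X$ be a rearrangement invariant (r.i.) space on
$[0,1]$ with a.c.\ norm, and equip $\cx$ with the norm $\|\ces(|f|)\|_X$. We use the following
results from \cite[Theorem 2.1 with its proof, Proposition 3.1 and the end of \S3]{curbera-ricker}.
The set function $m_X(B):=\ces(\chi_B)$ is a positive $X$-valued vector measure with
relatively compact range. The space $\cx$ is separable and equals $L^1(m_X)$, with the same
norm. The measure $m_X$ has the density $y\mapsto F_y$, where $F_y(x):=\chi_{[y,1]}(x)/x$, and
this density is continuous from $(0,1]$ into $X$.

\begin{cor}\label{cesaro}
Let $X$ be a r.i.\ space on $[0,1]$ with a.c.\ norm.
\begin{itemize}
\item[(a)] If $X$ is strictly convex and uniformly monotone (for instance, uniformly convex),
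then $\cx$ has the w-FPP. In particular, $Ces_p[0,1]$ has the w-FPP for every $1<p<\infty$.
\item[(b)] For every $0<\eps<1$ there is a LUR and smooth norm $N$ on $\cx$, with
$(1-\eps)\|\cdot\|_{\cx}\le N\le(1+\eps)\|\cdot\|_{\cx}$, for which the w-FPP fails.
\end{itemize}
\end{cor}

\begin{proof}
(a) As $\ces$ is linear and positive, \eqref{um} passes from $X$ to $\cx$. Suppose that $f$,
$g$ and $(f+g)/2$ are unit vectors of $\cx$. Then so is $(|f|+|g|)/2$. The strict convexity of
$X$ gives $\ces(|f|)=\ces(|g|)$, and hence $|f|=|g|$. Uniform monotonicity gives
$|f+g|=|f|+|g|$. So, $f=g$. Thus, $\cx=L^1(m_X)$ is strictly convex and Theorem \ref{positive}
applies.

(b) Let $B:=[\frac12,\frac12+\delta]$ with $0<\delta<\frac12$. For $f\in L^1$ vanishing off $B$
we have the Bochner integral representation $\ces(|f|)=\int_B|f(y)|F_y\,dy$. Therefore,
\begin{equation*}
\Big|\,\|f\|_{\cx}-\|F_{1/2}\|_X\|f\|_1\Big|\le\|f\|_1\sup_{y\in B}\|F_y-F_{1/2}\|_X .
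\end{equation*}
The supremum tends to zero with $\delta$, and $L^1(B)$ is isometric to $L^1$. So,
Corollary \ref{superspace} applies to $Z=\cx$ with $c$ arbitrarily close to $1$.
\end{proof}

\begin{rem}
(a) No space in Corollary \ref{cesaro}(a) is uniformly convex in every direction. Indeed, for
the Rademacher functions $r_n$ and $|u|\le1$ we have $|r_n-u|=1-r_nu\wto1$. By
Lemma \ref{compact}, $\lim_n\|r_n-u\|_{\cx}=\|1\|_{\cx}$ for every such $u$.

(b) The spaces $Ces_p[0,\infty)$, $1<p<\infty$, also have the w-FPP. Let $\omega(t):=\exp(-t)$
and $m(B):=\ces(\omega\chi_B)$. Since $\ces(\omega)\in L^p[0,\infty)$, dominated convergence shows
that $m$ is a positive $L^p[0,\infty)$-valued vector measure. Its range is relatively compact,
because weak-$*$ convergence of $(\chi_{B_n})$ implies dominated pointwise convergence of
$(m(B_n))$. The map $f\mapsto\omega f$ is a lattice isometry of $L^1(m)$ onto $Ces_p[0,\infty)$,
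and the proof of Corollary \ref{cesaro}(a) applies.
\end{rem}


\begin{thebibliography}{99}

\bibitem{alspach}
D. E. Alspach, \textit{A fixed point free nonexpansive map},
Proc. Amer. Math. Soc. \textbf{82} (1981), 423--424.

\bibitem{astashkin-maligranda}
S. V. Astashkin and L. Maligranda, \textit{Ces\`{a}ro function spaces fail the fixed point property},
Proc. Amer. Math. Soc. \textbf{136} (2008), 4289--4294.

\bibitem{aviles-etal}
A. Avil\'{e}s, J. Rodr\'{\i}guez and P. Tradacete,
\textit{The free Banach lattice generated by a Banach space},
J. Funct. Anal. \textbf{274} (2018), 2955--2977.

\bibitem{burns-etal}
J. Burns, C. Lennard and J. Sivek,
\textit{A contractive fixed point free mapping on a weakly compact convex set},
Studia Math. \textbf{223} (2014), 275--283.

\bibitem{curbera-ricker}
G. P. Curbera and W. J. Ricker, \textit{Abstract Ces\`{a}ro spaces: Integral representations},
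J. Math. Anal. Appl. \textbf{441} (2016), 25--44.

\bibitem{day-etal}
M. M. Day, R. C. James and S. Swaminathan,
\textit{Normed linear spaces that are uniformly convex in every direction},
Canad. J. Math. \textbf{23} (1971), 1051--1059.

\bibitem{deville-etal}
R. Deville, G. Godefroy and V. Zizler, \textit{Smoothness and Renormings in Banach Spaces},
Longman, Harlow, 1993.

\bibitem{dowling-etal}
P. N. Dowling, C. J. Lennard and B. Turett,
\textit{New fixed point free nonexpansive maps on weakly compact, convex subsets of $L^1[0,1]$},
Studia Math. \textbf{180} (2007), 271--284.

\bibitem{fabian-etal}
M. Fabian, L. Zaj\'{\i}\v{c}ek and V. Zizler,
\textit{On residuality of the set of rotund norms on a Banach space},
Math. Ann. \textbf{258} (1982), 349--351.

\bibitem{goebel-kirk}
K. Goebel and W. A. Kirk, \textit{Topics in Metric Fixed Point Theory},
Cambridge University Press, Cambridge, 1990.

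\bibitem{handbook}
W. A. Kirk and B. Sims (eds.), \textit{Handbook of Metric Fixed Point Theory},
Kluwer, Dordrecht, 2001.

\bibitem{kiwerski-etal}
T. Kiwerski, P. Kolwicz and L. Maligranda,
\textit{Isomorphic and isometric structure of the optimal domains for Hardy-type operators},
arXiv:1906.09672.

\bibitem{lin}
P.-K. Lin, \textit{Unconditional bases and fixed points of nonexpansive mappings},
Pacific J. Math. \textbf{116} (1985), 69--76.

\bibitem{maurey}
B. Maurey, \textit{Points fixes des contractions de certains faiblement compacts de $L^1$},
S\'{e}minaire d'Analyse Fonctionnelle 1980--1981, Exp. VIII, \'{E}cole Polytechnique, Palaiseau.

\bibitem{meyer-nieberg}
P. Meyer-Nieberg, \textit{Banach Lattices}, Springer, Berlin, 1991.

\bibitem{okada-etal}
S. Okada, W. J. Ricker and E. A. S\'{a}nchez P\'{e}rez,
\textit{Optimal Domain and Integral Extension of Operators Acting in Function Spaces},
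Birkh\"{a}user, Basel, 2008.

\bibitem{openai}
OpenAI, \textit{Fixed points of nonexpansive maps in reflexive Banach spaces},
preprint, September 2026, github.com/openai/math.

\bibitem{smith-turett}
M. A. Smith and B. Turett, \textit{A reflexive LUR Banach space that lacks normal structure},
Canad. Math. Bull. \textbf{28} (1985), 492--494.

\bibitem{c0}
\textit{Every Banach space isomorphic to $c_0$ has the weak fixed point property},
preprint, December 2026, arXiv:2612.09234.

\end{thebibliography}

\end{document}
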